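\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\operatorname{\mathcal{HH}}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\QC}{\operatorname{QC}}
\newcommand{\Gl}{\operatorname{Gl}}
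\newcommand{\Cy}{\operatorname{Cy}}
\newcommand{\ST}{\operatorname{\mathcal{S}t}}
\newcommand{\EXT}{\operatorname{Art}^{\textup{tsz}}}
\newcommand{\CAft}{\operatorname{CAlg}^{\textup{aft}}}
\newcommand{\wCat}{\widehat{\textup{Cat}}_{\infty}}
\newcommand{\eone}{\mathbf{E}_1}
\newcommand{\etwo}{\mathbf{E}_2}
\newcommand{\eenu}{\mathbf{E}_n}
\newcommand{\cyc}{\circlearrowleft}

\begin{document}

\title[On D-modules of categories: the comparison theorem]
{On D-modules of categories:\\ a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S=\Spec A$ be a smooth affine scheme over a field $k$ of characteristic
zero, and let $\CCC$ be a small idempotent-complete stable $\infty$-category
which is linear over $A$. The relative Hochschild homology
$\HH_\bullet(\CCC/A)$ is an $S^1$-equivariant complex on $S$. In \cite{DC1},
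Iwanari extends it along the constant loops
$\iota:S\to LS=\Spec A\otimes_kS^1$. Such an extension makes periodic cyclic
homology a $D$-module, in the spirit of Getzler's Gauss--Manin connection
\cite{Get}. Iwanari gives two extensions.

(I) The absolute Hochschild homology $\HH_\bullet(\CCC/k)$ is an equivariant
module over $\HH_\bullet(A/k)=A\otimes_kS^1$. It is therefore an object of
$\QC(LS)^{S^1}$.

(II) The Kodaira--Spencer morphism of $\CCC$ and the action of Hochschild
cochains on chains make $\HH_\bullet(\CCC/A)$ a module over the dg Lie algebra
$\mathbb{T}_{A/k}[-1]^{S^1}$, called the canonical module. Koszul duality
turns it into an Ind-coherent complex on the completion of $S\times_kLS$ along
$S$. A gluing procedure then yields an object
$\mathcal{H}_\cyc(\CCC)$ of $\QC_!(LS)^{S^1}$.

We give a short proof of the main theorem of \cite{DC2}, which says that the
two extensions agree (the precise form is Theorem~\ref{main}).

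\begin{Theorem}[Iwanari]
The functor $\Upsilon:\QC(LS)^{S^1}\to\QC_!(LS)^{S^1}$ carries
$\HH_\bullet(\CCC/k)$ to an object equivalent to $\mathcal{H}_\cyc(\CCC)$.
\end{Theorem}

The proof in \cite{DC2}, the only one we know of, goes through moduli theory.
It builds a homotopy coherent family of cyclic deformations of
$\HH_\bullet(\CCC/A)$, indexed by the trivial square-zero extensions $C$ of
$A$ that receive a map from $B=A\otimes_kA$. It then matches this family with
the canonical module by means of the main theorem of \cite{IMA}, which
compares several deformation functors with their Koszul duals.

We work instead with the single ordinary ring $B$. Square-zero extensions
serve to make the maps of Koszul duality invertible, but the maps themselves
exist for every augmented algebra, and over $B$ they need not be inverted. So
it is enough to write down one K\"unneth map over $B$ and to restrict it along
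the maps $B\to C$. The invertibility of this map and the compatibility with
the gluing both follow from one degreewise identity of cyclic bar complexes
(Lemma~\ref{basechange}). No deformation functor or cyclic deformation occurs,
and we use neither the main theorem of \cite{IMA} nor any result proved in
\cite{DC2}. From \cite{DC1} and \cite{IMA} we take the definition of (II) and
the facts that this definition requires. These facts do not involve $\CCC$ and
are stated in Section~\ref{prelim}.

The individual ingredients are known. The action of a Koszul dual on the
special fiber of a deformation is due to Lurie \cite[5.2, 5.3]{DAG}. The idea
of applying Hochschild homology to a Koszul pairing is from \cite{IMA}.
Lemma~\ref{basechange} combines standard base change formulas, which appear
in \cite[Section 4]{DC1} and \cite[Lemma 6.3]{IMA}. The Hochschild homology of
$\mathrm{pr}_2^*\CCC$ relative to the first factor of $S\times_kS$ is used in
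\cite{DC2}. On the first-order neighborhood of the diagonal it already
underlies Kaledin's construction of the Gauss--Manin connection, which is
compared with Getzler's in \cite{PVV}.

\section{Preliminaries}
\label{prelim}

\subsection{Convention and Notation}
We use the language of \cite{HA}. Numbered statements of \cite{DC1} and
\cite{IMA} are cited with the numbering used in \cite{DC2}.

\begin{itemize}
\item On an $\infty$-category, the superscript $S^1$ denotes homotopy fixed
points. Thus, for an algebra $E$ with an $S^1$-action, $\LMod_E^{S^1}$ consists
of equivariant left modules. On a dg Lie algebra, the superscript denotes the
cotensor with the circle.

\item $\ST_P$: the $\infty$-category of small idempotent-complete stable
$\infty$-categories linear over a commutative algebra $P$. We abbreviate
$\Perf_{P'}\otimes_{\Perf_P}\DDD$ to $P'\otimes_P\DDD$. An \emph{action} of an
$\etwo$-algebra $E$ over $A$ on an object of $\ST_A$ is a left
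$\Perf_E$-module structure in $\ST_A$. Such modules form $\LMod_E(\ST_A)$.

\item $h=\HH_\bullet(-/A):\ST_A\to\Mod_A^{S^1}$: Hochschild homology, a
symmetric monoidal functor \cite[Section 6]{I}. For an algebra $E$ we put
$hE=h(\Perf_E)$. This is symmetric monoidal in $E$, so it takes
$\etwo$-algebras to $\eone$-algebras. For commutative $P$ we have
$hP\simeq P\otimes_AS^1$.

\item $\CAft_k$: connective commutative $k$-algebras almost of finite type.
The functors $\QC,\QC_!:\CAft_k\to\wCat$ assign quasi-coherent complexes with
$*$-pullback and Ind-coherent complexes with $!$-pullback. Tensoring with the
dualizing complex is a natural transformation $\Upsilon:\QC\to\QC_!$
\cite{GR}.

\item $\Aug_A$: augmented commutative $A$-algebras which lie in $\CAft_k$. The
full subcategory $\EXT_A$ consists of the trivial square-zero extensions of $A$
by finite sums of modules $A[d]$, $d\ge0$. The letter $C$ always denotes an
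object of $\EXT_A$, and $\lim_{P\to C}$ is the limit over $(\EXT_A)_{P/}$.
\end{itemize}

We regard $B=A\otimes_kA$ as an object of $\Aug_A$ through its first factor
and the multiplication. Then $\Spec hB=S\times_kLS$, and there is an
equivariant commutative square
\begin{equation}
\label{square}
\vcenter{\xymatrix{
S\times_kS \ar[r]^{j} \ar[d]_{q} & S\times_kLS \ar[d]^{p}\\
S \ar[r]^{\iota} & LS
}}
\end{equation}
in which $j=\mathrm{id}\times\iota$ and $p,q$ are the second projections.
Put $\CCC_B=q^*\CCC\in\ST_B$, so that $A\otimes_B\CCC_B\simeq\CCC$, and
\[
M=\HH_\bullet(\CCC/k),\qquad H=\HH_\bullet(\CCC/A),\qquad
N=\HH_\bullet(\CCC_B/A).
\]
These are equivariant complexes on $LS$, $S$ and $S\times_kLS$, respectively.

\subsection{Koszul duality}
\label{koszul}
Let $P\in\Aug_A$ and $n\in\{1,2\}$. The Koszul dual $\DD_nP$ is the universal
augmented $\eenu$-algebra with a pairing $\DD_nP\otimes_AP\to A$, that is, a
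map of $\eenu$-algebras extending the two augmentations. For $n=1$ the pairing
makes $A$ a $\DD_1P$-$P$-bimodule. For $n=2$ it makes $\Perf_A$ a
$\Perf_{\DD_2P}$-$\Perf_P$-bimodule. Hence $A\otimes_P-$ lifts to functors
\[
\II_P:\QC(P)\to\LMod_{\DD_1P},\qquad
\JJ_P:\ST_P\to\LMod_{\DD_2P}(\ST_A).
\]
For $P\to P'$, the two induced pairings of $\DD_nP'$ with $P$ agree, and
$A\otimes_{P'}(P'\otimes_P-)\simeq A\otimes_P-$. Thus $\II$ and $\JJ$ are
natural in $P$, with extension of scalars on the source and restriction on the
target; see \cite[Section 5]{IMA} and \cite[5.2, 5.3]{DAG} for the coherent
formulation. Applying $h$ to the $\etwo$-pairing gives an $\eone$-pairing
$h\DD_2P\otimes_AhP\to A$. It is classified by an equivariant algebra map
\[
\pi_P:h\DD_2P\longrightarrow\DD_1hP,
\]
natural in $P$. None of this requires $P$ to lie in $\EXT_A$.

Let $\DD_\infty P$ be the dg Lie algebra over $A$ which is Koszul dual to $P$,
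and let $U_n$ be the enveloping $\eenu$-algebra functor. We put
$\ttt=\mathbb{T}_{A/k}[-1]=\DD_\infty B$. By the equivalence between dg Lie
algebras and pointed formal stacks \cite{H}, $\ttt$ is the colimit of the
$\DD_\infty C$ over all maps $B\to C$.

\begin{Proposition}[{\cite[2.3.6]{H}, \cite[Sections 3, 7, 8]{IMA}}]
\label{background1}
Let $C\in\EXT_A$ and $L=\DD_\infty C$.
\begin{enumerate}
\item The functor $\II_C$ is fully faithful.
\item There are equivalences $U_nL\simeq\DD_nC$ and
$U_1(L^{S^1})\simeq\DD_1hC$, natural in $C$.
\item The map $\pi_C$ is an equivalence, and the composite
\[
\phi_L:U_1(L^{S^1})\simeq\DD_1hC\xrightarrow{\ \pi_C^{-1}\ }h\DD_2C
\simeq hU_2L
\]
extends to a natural equivalence of equivariant algebras defined for all dg
Lie algebras $L$ over $A$.
\end{enumerate}
\end{Proposition}

\subsection{Formal completion}
\label{completion}
For a functor $F:\Aug_A\to\wCat$, put $F'(P)=\lim_{P\to C}F(C)$. This is a
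right Kan extension, and it comes with a unit $F\to F'$. Define
\[
F^\cyc=\lim_{B\to C}F'(hC)^{S^1},\qquad
F^\wedge=\lim_{B\to C}F'(C)^{S^1}.
\]
The maps $B\to C$, the unit, and the maps $hP\to P$ induced by $S^1\to\ast$
give a commutative diagram
\begin{equation}
\label{cdiagram}
\vcenter{\xymatrix{
F(hB)^{S^1} \ar[r] \ar[d]_{j^*} & \lim_{B\to C}F(hC)^{S^1} \ar[r] \ar[d]
 & F^\cyc \ar[d]^{r}\\
F(B)^{S^1} \ar[r] & \lim_{B\to C}F(C)^{S^1} \ar[r] & F^\wedge .
}}
\end{equation}
We write $c$ for either horizontal composite. If $F$ is defined on all of
$\CAft_k$, we can paste this diagram to the image of \eqref{square} under $F$.
We obtain
\begin{equation}
\label{rho}
\rho_F:F(A\otimes_kS^1)^{S^1}\to
F(A)^{S^1}\times_{F(B)^{S^1}}F(hB)^{S^1}\to
F(A)^{S^1}\times_{F^\wedge}F^\cyc=:\Gl(F).
\end{equation}
Both \eqref{cdiagram} and \eqref{rho} are natural in $F$, since they are
formed from values of $F$ by taking limits. We apply this to $\QC$, to
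$\QC_!$, and to the functor $\mathsf{L}:P\mapsto\LMod_{\DD_1P}$.

\begin{Proposition}[{\cite[Section 7]{DC1}}]
\label{background2}
\leavevmode
\begin{enumerate}
\item Restriction along the maps $\DD_\infty C\to\ttt$ (combined with
Proposition~\ref{background1}~(2)) and the unit $\mathsf{L}\to\mathsf{L}'$ give
equivalences
\[
\Rep(\ttt^{S^1})(\Mod_A^{S^1})\xrightarrow{\ \sim\ }
\lim_{B\to C}\LMod^{S^1}_{\DD_1hC}\xrightarrow{\ \sim\ }\mathsf{L}^\cyc .
\]
\item The $!$-pullback functors identify $\QC_!^\cyc$ and $\QC_!^\wedge$ with
the $\infty$-categories of equivariant Ind-coherent complexes on the formal
completions $(S\times_kLS)^\wedge_S$ and $(S\times_kS)^\wedge_S$. So
$\rho_{\QC_!}$ is the $!$-pullback functor
\[
\QC_!(LS)^{S^1}\to\QC_!(S)^{S^1}\times_{\QC_!((S\times_kS)^\wedge_S)^{S^1}}
\QC_!((S\times_kLS)^\wedge_S)^{S^1}.
\]
This functor is an equivalence.
\end{enumerate}
\end{Proposition}

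The transformation $\II:\QC\to\mathsf{L}$ induces a functor
\[
\II^\cyc:\QC^\cyc\longrightarrow
\mathsf{L}^\cyc\simeq\Rep(\ttt^{S^1})(\Mod_A^{S^1}).
\]
It is a limit of functors $\II_C$, so it is fully faithful.

\section{The absolute Hochschild homology and base change}

Consider pairs $(K,P)$, where $K\to P$ is a flat map of ordinary commutative
$k$-algebras. A morphism $(K,P)\to(K',P')$ is a commutative square. Present
$\DDD\in\ST_P$ by a small dg category $D$ over $P$ with cofibrant Hom complexes
\cite{Co}. Then $P'\otimes_PD$ presents $P'\otimes_P\DDD$, and by Morita
invariance $\HH_\bullet(\DDD/K)$ is the realization of the cyclic complex
\[
\Cy_n(D/K)=\bigoplus_{x_0,\dots,x_n}
D(x_0,x_1)\otimes_K\cdots\otimes_KD(x_n,x_0).
\]
The action of $\HH_\bullet(P/K)$ comes from the degreewise action of
$\Cy_n(P/K)=P^{\otimes_K(n+1)}$. A morphism of pairs induces a
$\Cy_\bullet(P/K)$-linear map of cyclic complexes
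$\Cy_\bullet(D/K)\to\Cy_\bullet(P'\otimes_PD/K')$, compatibly with composition.

\begin{Lemma}
\label{basechange}
For every morphism $(K,P)\to(K',P')$ and every $\DDD\in\ST_P$, the induced
equivariant map
\[
\HH_\bullet(P'/K')\otimes_{\HH_\bullet(P/K)}\HH_\bullet(\DDD/K)
\longrightarrow\HH_\bullet(P'\otimes_P\DDD/K')
\]
is an equivalence.
\end{Lemma}

\begin{proof}
Let $X_0,\dots,X_n$ be cofibrant complexes of $P$-modules. Then
$X_0\otimes_K\cdots\otimes_KX_n$ is cofibrant over $P^{\otimes_K(n+1)}$, and
its extension of scalars to $(P')^{\otimes_{K'}(n+1)}$ is
\[
(P'\otimes_PX_0)\otimes_{K'}\cdots\otimes_{K'}(P'\otimes_PX_n).
\]
This proves the assertion with $\Cy_n$ in place of $\HH_\bullet$. Realization
commutes with relative tensor products because $\Delta^{op}$ is sifted.
\end{proof}

Apply this to $\CCC$ and to the square of pairs on the left below. Here $B$ is
an algebra over the ground ring $A$ through its first factor, while each map
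$A\to B$ occurring in a horizontal arrow is the second factor.
\[
\xymatrix{
(k,A) \ar[r] \ar[d] & (A,B) \ar[d] & & M \ar[r] \ar[d] & N \ar[d]\\
(A,A) \ar[r] & (B,B) & & H \ar[r] & \HH_\bullet(\CCC_B/B).
}
\]
The four rings $\HH_\bullet(P/K)$ form the square of functions on
\eqref{square}. On the right is the induced commutative square of equivariant
modules over these rings. By Lemma~\ref{basechange}, its edges give
equivalences
\[
f:\iota^*M\xrightarrow{\sim}H,\qquad g:p^*M\xrightarrow{\sim}N,\qquad
\kappa:j^*N\xrightarrow{\sim}\HH_\bullet(\CCC_B/B)\xleftarrow{\sim}q^*H .
\]
Under $j^*p^*\simeq q^*\iota^*$, its commutativity is a homotopy
\begin{equation}
\label{kappa}
\kappa\circ j^*g\simeq q^*f .
\end{equation}
The maps $f$, $g$ and this homotopy constitute an equivalence in a fiber
product, so we have proved:

\begin{Corollary}
\label{triple}
The image of $M$ in
$\QC(S)^{S^1}\times_{\QC(S\times_kS)^{S^1}}\QC(S\times_kLS)^{S^1}$
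is equivalent to $(H,N,\kappa)$.
\end{Corollary}

\section{The canonical module}

\subsection{}
We recall the definition from \cite[Sections 5, 6]{DC1}; it is reviewed in
\cite[Section 4]{DC2}. The Hochschild cohomology $Z=\HH^\bullet(\CCC/A)$ is the
universal $\etwo$-algebra acting on $\CCC$. Its dg Lie algebra $\GG_\CCC$ is its
image under the right adjoint of $U_2$. Thus a map $L\to\GG_\CCC$ is the same
as an action of $U_2L$ on $\CCC$.

For $B\to C$ put $\CCC_C=C\otimes_B\CCC_B$. Since $A\otimes_C\CCC_C\simeq\CCC$,
the object $\JJ_C\CCC_C$ is an action of $\DD_2C\simeq U_2\DD_\infty C$ on
$\CCC$. The \emph{Kodaira--Spencer morphism} $\ttt\to\GG_\CCC$ is the map out
of the colimit which classifies the compatible family $(\JJ_C\CCC_C)_C$.

The structure of the Hochschild pair in \cite{I} is the action of $hZ$ on
$H=h\CCC$ obtained by applying $h$ to the action of $Z$ on $\CCC$. The
\emph{canonical module} $V\in\Rep(\ttt^{S^1})(\Mod_A^{S^1})$ is $H$, with this
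action restricted along
\[
U_1(\ttt^{S^1})\longrightarrow U_1(\GG_\CCC^{S^1})
\xrightarrow{\ \phi\ }hU_2\GG_\CCC\longrightarrow hZ .
\]
Let $(V_C)_C$ be the image of $V$ in $\lim_{B\to C}\LMod^{S^1}_{\DD_1hC}$.
By the naturality of $\phi$ and its formula in
Proposition~\ref{background1}~(3), $\DD_1hC$ acts on $V_C$ through $\pi_C^{-1}$
followed by $h$ of the map $\DD_2C\to Z$ classifying $\JJ_C\CCC_C$, naturally
in $C$. In other words,
\begin{equation}
\label{canonical}
(\pi_C^*V_C)_C\simeq(h\JJ_C\CCC_C)_C
\quad\text{in}\quad\lim_{B\to C}\LMod^{S^1}_{h\DD_2C},
\end{equation}
where $\pi_C^*$ denotes restriction along $\pi_C$.

\subsection{}
We now compute $V$ by working over $B$.

\begin{Lemma}
\label{kunneth}
There is an equivalence $\pi_B^*\II_{hB}N\simeq h\JJ_B\CCC_B$ in
$\LMod^{S^1}_{h\DD_2B}$.
\end{Lemma}

\begin{proof}
The object $\JJ_B\CCC_B$ is the realization in $\LMod_{\DD_2B}(\ST_A)$ of the
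bar construction
\[
\mathcal{X}_\bullet=\Perf_A\otimes\Perf_B^{\otimes\bullet}\otimes\CCC_B ,
\]
where $\Perf_A$ is a bimodule through the universal $\etwo$-pairing. Since $h$
is symmetric monoidal, $h\mathcal{X}_\bullet$ is the bar construction
$A\otimes(hB)^{\otimes\bullet}\otimes N$, where $A$ is an
$h\DD_2B$-$hB$-bimodule through $h$ of that pairing. By the definition of
$\pi_B$, this bimodule is the restriction of the one defining $\II_{hB}$. Hence
the canonical map
\[
\pi_B^*\II_{hB}N\simeq|h\mathcal{X}_\bullet|\longrightarrow
h|\mathcal{X}_\bullet|=h\JJ_B\CCC_B
\]
is a morphism in $\LMod^{S^1}_{h\DD_2B}$. To see that it is an equivalence we
may forget the action of $h\DD_2B$. It then becomes the map
$A\otimes_{hB}h\CCC_B\to h(A\otimes_B\CCC_B)$ adjoint to $h$ of the functor
$\CCC_B\to A\otimes_B\CCC_B$. This is the map of Lemma~\ref{basechange} for the
augmentation $(A,B)\to(A,A)$.
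\end{proof}

\begin{Proposition}
\label{key}
There is an equivalence $V\simeq\II^\cyc(cN)$.
\end{Proposition}

\begin{proof}
The diagram
\[
\xymatrix@C=3.5em{
\LMod^{S^1}_{\DD_1hB} \ar[r]^{\pi_B^*} \ar[d] &
\LMod^{S^1}_{h\DD_2B} \ar[d] &
\ST_B \ar[l]_(0.4){h\JJ_B} \ar[d]\\
\lim\limits_{B\to C}\LMod^{S^1}_{\DD_1hC} \ar[r]^{(\pi_C^*)}_{\simeq} &
\lim\limits_{B\to C}\LMod^{S^1}_{h\DD_2C} &
\lim\limits_{B\to C}\ST_C \ar[l]_(0.4){(h\JJ_C)}
}
\]
commutes, because $\pi$ and $\JJ$ are natural on $\Aug_A$ and $h$ commutes with
restriction of actions. By Lemma~\ref{kunneth}, the objects $\II_{hB}N$ and
$\CCC_B$ of the upper corners have equivalent images in the upper middle term,
hence also in the lower middle term. By \eqref{canonical}, the image of
$\CCC_B$ in the latter is $(\pi_C^*V_C)_C$. Since $(\pi_C^*)$ is an
equivalence, the left vertical functor carries $\II_{hB}N$ to $(V_C)_C$.
Passing on to $\mathsf{L}^\cyc$, we get $V\simeq c(\II_{hB}N)$. Finally,
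$c\circ\II_{hB}\simeq\II^\cyc\circ c$ because \eqref{cdiagram} is natural
in $F$.
\end{proof}

\section{Revisiting the construction (II)}
\label{construction}

We can now state how $\mathcal{H}_\cyc(\CCC)$ is obtained from $V$. We follow
the account in \cite[Section 7]{DC2}.

(Step 1) By Proposition~\ref{key}, $V$ has a preimage
$\widehat{\mathcal{H}}\in\QC^\cyc$ under the fully faithful functor $\II^\cyc$,
and there is an equivalence $\theta:\widehat{\mathcal{H}}\simeq cN$. Fix any
such $\theta$.

(Step 2) The gluing datum is the equivalence in $\QC^\wedge$
\[
\gamma:r\widehat{\mathcal{H}}\xrightarrow{\ r\theta\ }rcN\simeq cj^*N
\xrightarrow{\ c\kappa\ }cq^*H ,
\]
where the middle equivalence is given by \eqref{cdiagram}. It defines an object
$(H,\widehat{\mathcal{H}},\gamma)$ of $\Gl(\QC)$.

(Step 3) Let $\mathcal{V}_\dagger\in\Gl(\QC_!)$ be the image of this object
under $\Gl(\Upsilon)$. Then $\mathcal{H}_\cyc(\CCC)$ is the preimage of
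$\mathcal{V}_\dagger$ under the equivalence $\rho_{\QC_!}$.

\begin{Remark}
In \cite{DC2}, our $\QC^\cyc$, $\Upsilon^\cyc$ and $\II^\cyc$ are denoted by
$\QC_H^{\cyc\wedge}(\widehat{S\times_kS})^{S^1}$, $\beta^{S^1}$ and
$(\beta')^{S^1}$, and $\kappa$ is introduced through the formula \eqref{kappa}.
That paper uses one particular $\theta$, which it obtains from
\cite[Theorem 1.2]{IMA}. The theorem below holds for every $\theta$. It
therefore covers that choice, and there is no need to compare it with the one
produced by Proposition~\ref{key}.
\end{Remark}

\section{Comparison result}

\begin{Theorem}[{\cite[Theorem 8.1]{DC2}}]
\label{main}
For every $\CCC\in\ST_A$, the composite
\[
\QC(LS)^{S^1}\xrightarrow{\Upsilon}\QC_!(LS)^{S^1}\simeq
\QC_!(S)^{S^1}\times_{\QC_!((S\times_kS)^\wedge_S)^{S^1}}
\QC_!((S\times_kLS)^\wedge_S)^{S^1}
\]
carries $\HH_\bullet(\CCC/k)$ to an object equivalent to $\mathcal{V}_\dagger$.
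Equivalently, $\Upsilon(\HH_\bullet(\CCC/k))\simeq\mathcal{H}_\cyc(\CCC)$ in
$\QC_!(LS)^{S^1}$.
\end{Theorem}

\begin{proof}
In $\Gl(\QC)$ we have
\[
\rho_{\QC}(M)\simeq(H,cN,c\kappa)\simeq(H,\widehat{\mathcal{H}},\gamma).
\]
The first equivalence is the image of that of Corollary~\ref{triple} under the
second arrow of \eqref{rho}. The second is $(\mathrm{id}_H,\theta^{-1})$, which
respects the gluing data by the definition of $\gamma$. Now apply
$\Gl(\Upsilon)$. Since $\rho_F$ is natural in $F$, we obtain
\[
\rho_{\QC_!}(\Upsilon M)\simeq\Gl(\Upsilon)(\rho_{\QC}M)
\simeq\mathcal{V}_\dagger .\qedhere
\]
\end{proof}

In \cite[Section 8]{DC1}, a $\mathbf{Z}/2\mathbf{Z}$-periodic right crystal on
$S$ is attached to an object of $\QC_!(LS)^{S^1}$. Write $\Omega^\circ(\CCC)$
and $\Omega^\bullet(\CCC)$ for the crystals attached to the extensions (I) and
(II). Theorem~\ref{main} then gives the following consequence, as in
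\cite{DC2}.

\begin{Corollary}
The two $D$-module structures $\Omega^\circ(\CCC)$ and $\Omega^\bullet(\CCC)$
on the periodic cyclic homology $\mathcal{HP}_\bullet(\CCC/A)$ are equivalent.
\end{Corollary}

\end{document}
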